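\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Small Seifert fillings and once-punctured tori]{Small Seifert fillings at distance two and three from an essential once-punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a hyperbolic knot manifold containing an essential once-punctured torus of slope $\beta$, and let $M(\alpha)$ be a small Seifert manifold. Boyer, Gordon and Zhang showed that $\Delta(\alpha,\beta)\le5$ and listed the triples $(M;\alpha,\beta)$ with $\Delta(\alpha,\beta)\ge4$. We list all triples with $\Delta(\alpha,\beta)\ge2$. At distance $3$ there is one family of fillings of the Whitehead link exterior, together with exactly two further triples. At distance $2$ the manifolds are mutants of genus one pretzel knot exteriors and of certain fillings of the Borromean rings. We also describe the toroidal fillings at distance $3$, and show that a hyperbolic genus one knot in $S^3$ with a small Seifert $p/q$-surgery, $|p|\ge2$, is a twist knot.
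\end{abstract}

\maketitle

\section{Introduction}

A \emph{hyperbolic knot manifold} is a compact orientable $3$-manifold $M$ bounded by one torus whose interior is hyperbolic of finite volume. A closed manifold is \emph{small Seifert} if it is Seifert fibred over $S^2(a,b,c)$ with $a,b,c\ge1$; lens spaces are included. Gordon conjectured that a Seifert slope and a toroidal slope on $\partial M$ are at distance at most $5$, except on the figure eight knot exterior. Boyer, Gordon and Zhang studied this in \cite{BGZ1,BGZ2,BGZ3}, according to the number of punctures of the torus. For one puncture they obtained the bound and also a classification at the top of the range. Write $Wh$ for the exterior of the left-handed Whitehead link, with its usual coordinates.

\begin{thm}[{\cite[Theorem 1.3]{BGZ2}}]\label{old}
Let $M$ be a hyperbolic knot manifold containing an essential once-punctured torus of slope $\beta$, and let $\Delta(\alpha,\beta)\ge4$. Then $M(\alpha)$ is small Seifert if and only if $(M;\alpha,\beta)$ is homeomorphic to $(Wh(-3/2);-5,0)$ or to $(Wh(\frac{-2n\pm1}{n});-4,0)$ with $|n|>1$.
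\end{thm}

For $\alpha\neq\beta$, the distance $\Delta(\alpha,\beta)$ is the order in $H_1(M(\alpha))$ of the core of the filling. Distance one means only that this core is a null-homologous knot of genus one, and is realised by the meridian of every hyperbolic genus one knot in $S^3$. The natural range for a classification is therefore $\Delta(\alpha,\beta)\ge2$. Baker \cite{Ba} covered this range when $M(\alpha)$ is a lens space; see also \cite[Theorem 31]{BDH}. For other small Seifert manifolds, distances $2$ and $3$ have to our knowledge remained open. We settle both.

The answer needs some notation. Let $T_0$ be the once-punctured torus. If $u$ is a curve in a fibre of a $T_0$-bundle, \emph{$b/a$-surgery} on $u$ will mean surgery along $a\nu+bu$, where $\nu$ is the meridian and $u$ is framed by the fibre. So an integral surgery changes the monodromy by a power of a Dehn twist. Choose curves $u,v\subset T_0$ meeting once, and place them in different fibres of the bundle with monodromy $\pm I$. Let $Y_\pm(\xi,\eta)$ be the result of $\xi$-surgery on $u$ and $\eta$-surgery on $v$, and let $\beta_0$ be the slope of $\partial T_0$. The bundle with monodromy $-I$ is Seifert fibred over $D^2(2,2,2)$, and we let $\alpha_0$ be the slope of its Seifert fibre.

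For odd integers $a_1,a_2,a_3$, cut the exterior of the pretzel knot $P(a_1,a_2,a_3)$ along its standard genus one Seifert surface and reglue by the hyperelliptic involution. Call the result $P^*(a_1,a_2,a_3)$. Here $\beta_0$ is the slope of the surface, and $\alpha_0$ is the slope of the single curve into which two opposite meridians are joined.

\begin{thm}\label{main}
Let $M$ be a hyperbolic knot manifold containing an essential once-punctured torus of slope $\beta$, and let $\Delta(\alpha,\beta)\ge2$. Then $M(\alpha)$ is small Seifert if and only if $(M;\alpha,\beta)$ is homeomorphic to one of the following triples.

\smallskip\noindent
$(1)$ With $\Delta(\alpha,\beta)=2$:
\begin{itemize}
\item[(a)] $(P^*(a_1,a_2,a_3);\alpha_0,\beta_0)$, where $P(a_1,a_2,a_3)$ is a hyperbolic knot. The base orbifold is $S^2(|a_1|,|a_2|,|a_3|)$.
\item[(b)] $(Y_-(1/k,b/a);\alpha_0,\beta_0)$, where $k\ge2$ and $b/a\in\mathbb Q\setminus\{0\}$. The base orbifold is $S^2(2,4k,|b|)$.
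\item[(c)] $(Wh(r/s);-2,0)$. The base orbifold is $S^2(2,4,|r+4s|)$.
\end{itemize}
$(2)$ With $\Delta(\alpha,\beta)=3$:
\begin{itemize}
\item[(a)] $(Wh(r/s);-3,0)$. The base orbifold is $S^2(3,3,|r+3s|)$.
\item[(b)] $(Y_-(1/2,2);\alpha_2,\beta_0)$. The base orbifold is $S^2(3,3,3)$.
\item[(c)] $(Y_-(1/2,3);\alpha_3,\beta_0)$. The base orbifold is $S^2(2,5,5)$.
\end{itemize}
$(3)$ With $\Delta(\alpha,\beta)\ge4$: the triples of Theorem \ref{old}.

\smallskip\noindent
Here $r/s\in\mathbb Q\setminus\{0,-1,-2,-3,-4\}$, and $\alpha_2,\alpha_3$ are the slopes constructed in \S\ref{sec:examples}. All the knot manifolds listed are hyperbolic.
\end{thm}

The families in (1) have some members in common. All exceptional slopes at distance at least $4$ from $\beta$ are described in \cite[Theorem 1.4]{BGZ2}. One more manifold is enough to extend that description to distance $3$. In \S\ref{sec:last} we construct a manifold $Z$ bounded by two tori, with slopes $\gamma_Z,\beta_Z$ on the first.

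\begin{thm}\label{exceptional}
Let $M$ and $\beta$ be as above, and let $\Delta(\gamma,\beta)=3$. Then $M(\gamma)$ is non-hyperbolic if and only if either $(M;\gamma,\beta)$ appears in Theorem \ref{main}$(2)$, or $(M;\gamma,\beta)\cong(Z(\delta);\gamma_Z,\beta_Z)$ for a slope $\delta$ on the second torus. In the second case $M(\gamma)$ contains a Klein bottle. This case does occur with $M(\gamma)$ toroidal.
\end{thm}

For a hyperbolic genus one knot in $S^3$, a small Seifert slope $p/q$ satisfies $|p|\le3$ by \cite[Theorem 1.5]{BGZ2}. We find that $|p|\le1$ except for the twist knots.

\begin{thm}\label{knots}
Let $K\subset S^3$ be a hyperbolic knot of genus one, and let $|p|\ge2$. Then $p/q$-surgery on $K$ is small Seifert if and only if, after mirroring if necessary, $K$ is the twist knot with exterior $Wh(1/n)$ for some $n$, and $p/q\in\{-2,-3\}$.
\end{thm}

We make no claim about the slopes $\pm1/q$, or about toroidal fillings at distance $2$.

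The proof at distance $3$ runs as follows. We intersect the punctured torus $F$ with singular surfaces in $M(\alpha)$, an idea taken from \cite{BCSZ,BGZ1}. Singular tori do not suffice, because a trivalent graph on a torus can have only hexagonal faces. We use discs and annuli with boundary disjoint from $F$ instead. These force a face with at most four sides, and it follows that $M$ is obtained from a $T_0$-bundle by surgery on at most two curves. We then bring in the involution of \cite{BGZ2}. When it reverses the Seifert fibres, we restrict the surgeries by means of a one-relator quotient of $\Z/3*\Z/c$. When it preserves them, we adapt the annulus argument of \cite[\S6]{BGZ2}, and the two sporadic triples appear. At distance $2$, $F$ extends to a closed one-sided surface, to which we apply the work of Frohman \cite{Fr} and Rubinstein \cite{Ru}.

Section \ref{sec:background} collects background, and \S\ref{sec:blocks} studies the complement of $F$. Distance $3$ occupies \S\S\ref{sec:begin}--\ref{sec:examples} and distance $2$ occupies \S\ref{sec:two}. Theorems \ref{exceptional} and \ref{knots} are proved in \S\ref{sec:last}.

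\section{Background results}\label{sec:background}

Throughout, $F\subset M$ is a once-punctured torus of slope $\beta$, $W=M(\alpha)$, and $K$ is the core of the filling. Homeomorphisms may reverse orientation. We write $S(r_1,r_2,r_3)$ for the Seifert manifold over $S^2$ with unnormalised invariants $r_i$. It is the double branched cover of the Montesinos link $K(r_1,r_2,r_3)$.

\subsection{Homology}
Let $H$ be $M$ cut along $F$. Its boundary is $F_+\cup A\cup F_-$, where $F_\pm$ are copies of $F$ and $A$ is an annulus. If $M$ is hyperbolic and $\partial H$ compresses in $H$, then $H$ is a genus two handlebody \cite[proof of Proposition 3.3]{BGZ2}.

Let $i_\pm:H_1(F)\to H_1(H)$ be the two inclusions. By Mayer--Vietoris,
\[H_1(W)\cong\Z/\Delta(\alpha,\beta)\oplus\operatorname{coker}(i_+-i_-).\]
So if $\Delta(\alpha,\beta)\ge2$ and $W$ is small Seifert, then $W\not\cong S^1\times S^2$, and $W$ is irreducible.

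When $H$ is a handlebody, put $f_M(t)=\det(i_+-t\,i_-)$, which is defined up to sign. The kernel of $H_1(\partial H)\to H_1(H)$ is Lagrangian, so $\det i_+=\det i_-$. Thus $f_M=f_0(t^2+1)+f_1t$ with $f_0=\det i_\pm$.

Suppose also that $\Delta(\alpha,\beta)=3$. Intersection with $F$ defines a $3$-fold cyclic cover $\widetilde W\to W$, and $i_+-t\,i_-$ presents $H_1(\widetilde W)$ as a module over $\mathcal R=\Z[t]/(t^3-1)$. With $\omega=e^{2\pi i/3}$, and with order $0$ meaning infinite,
\begin{equation}\label{orders}
|H_1(\widetilde W)|=|f_M(1)|\,|f_M(\omega)|^2,\qquad
|H_1(\widetilde W)\otimes_{\mathcal R}\Z[\omega]|=|f_M(\omega)|^2 .
\end{equation}
Note that $|f_M(\omega)|=|f_1-f_0|$ is an integer.

\subsection{Involutions}\label{ss:inv}
When $H$ is a handlebody, the hyperelliptic involution of $F$ extends to an involution $\tau$ of $M$ and of $W$ \cite[\S5.2]{BGZ2}. On $\partial M$ it is a translation along $\beta$. The quotient $V=M/\tau$ is a solid torus, and $D=F/\tau$ is a meridian disc which meets the branch set $L\subset V$ in three points. If $M$ is hyperbolic, so is $V\setminus L$.

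Let $\bar K=K/\tau$. If $\Delta(\alpha,\beta)=3$, then $\Lambda=W/\tau$ is $L(3,1)$, the branch set is $L$, and $\widetilde W$ is the double cover of $S^3$ branched over the preimage $\widetilde L$ of $L$. If $\Delta(\alpha,\beta)=2$, then $W/\tau=S^3$ and the branch set is $L\cup\bar K$.

\begin{lemma}[{\cite[Lemmas 4.1, 4.3, 4.4]{BGZ2}}]\label{inv}
Let $W$ be small Seifert but not a lens space. Let $\theta$ be an orientation-preserving involution of $W$, with fixed points, whose quotient is a lens space of order $\bar p\ge2$. Then $\theta$ preserves a Seifert fibration over some $S^2(a,b,c)$, and one of the following holds.
\begin{enumerate}
\item $\theta$ reverses the orientation of the fibres. The base is $S^2(\bar p,\bar p,m)$ with $m\ge2$, and $\theta$ acts on it by a reflection exchanging the first two cone points. The branch set has at most two components.
\item $\theta$ preserves the orientation of the fibres. The branch set is a union of fibres of $W/\theta$, at least one of them regular. On the base, $\theta$ is either a rotation exchanging two cone points or the identity, and in the latter case one of $a,b,c$ is $2$.
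\end{enumerate}
\end{lemma}

\subsection{The Whitehead link}\label{ss:wh}
It is well known (see for instance \cite{BJK}) that $Wh$ is the exterior of a curve $u$ in a fibre of a $T_0$-bundle whose monodromy $\phi$ satisfies $\Delta(u,\phi u)=1$. The fibre has boundary slope $0$, and the framing of $u$ is the slope $\infty$. The Alexander polynomial of a filling is
\begin{equation}\label{fwh}
f_{Wh(r/s)}(t)=s(t^2+1)-(r+2s)t .
\end{equation}
In the notation of Martelli and Petronio, $Wh(\delta,\gamma)=N(1,\delta+1,\gamma+1)$. The next lemma is read from \cite[Theorems 1.2, 1.3 and Proposition 1.5]{MP}.

\begin{lemma}\label{mp}
$(1)$ $Wh(\delta)$ is hyperbolic if and only if $\delta\notin\{\infty,0,-1,-2,-3,-4\}$.

\noindent$(2)$ $Wh(-3)$ is Seifert fibred over $D^2(3,3)$, and $Wh(r/s,-3)\cong S(\frac13,\frac13,-\frac{r+2s}{r+3s})$ for $r/s\ne-3$. For $r/s\neq-4$, $Wh(r/s,-2)$ is Seifert fibred over $S^2(2,4,|r+4s|)$.

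\noindent$(3)$ Let $Wh(\delta)$ be hyperbolic. Each exceptional slope at distance $3$ from $0$ is carried to $-3$, and each small Seifert slope at distance $2$ from $0$ is carried to $-2$, by a homeomorphism of $Wh(\delta)$ fixing the slope $0$.
\end{lemma}

In (3) the homeomorphism is the identity unless $Wh(\delta)$ is one of the amphicheiral manifolds $Wh(1)$ and $Wh(-5)$.

\subsection{Intersection graphs}\label{ss:graphs}
Let $\Delta(\alpha,\beta)=3$, and let a surface $T$ meet the filling torus in $n$ meridian discs. These discs and the arcs of $T\cap F$ form a trivalent graph $\Gamma\subset T$. Number the endpoints of the edges consecutively along $\partial F$, modulo $3n$. The points $i,i+n,i+2n$ lie on one vertex. With the sides of $F$ suitably named, each corner of $\Gamma$ runs from a point $i$ on the $+$ side to the point $i+n$ on the $-$ side.

It follows that two edges $\{i,j\}$ and $\{i+n,j+n\}$, with two corners, make up a boundary curve of a neighbourhood of $\Gamma$. A non-empty trivalent graph on a torus has a disc face. Hence:
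\begin{equation}\label{shift}
\parbox{0.84\textwidth}{\emph{If $T$ is a torus, $n>0$, and the pairing of endpoints is invariant under $i\mapsto i+n$, then $\Gamma$ has a disc face with two corners.}}
\end{equation}
All of this applies equally to a surface in $\Lambda$, with $D$ in place of $F$.

\section{Bigons and $4$-gons}\label{sec:blocks}

A \emph{block of order $a\ge1$} is the result $\B$ of $b/a$-surgery on a non-separating curve $u\times\{0\}$ in $T_0\times[-1,1]$. Its \emph{faces} are $F_\pm=T_0\times\{\pm1\}$, and its \emph{curves} are $u_\pm=u\times\{\pm1\}$. Equivalently, $\B$ is obtained from the product by replacing $N(u)\times[-1,1]$ with a solid torus around which $u$ winds $a$ times, or by attaching such a solid torus along $N(u_+)$. It is a handlebody, and with base points joined across $\partial T_0\times[-1,1]$ we have
\begin{equation}\label{pi}
\pi_1(\B)=\langle x,y\rangle,\quad \pi_1(F_-)=\langle x^a,y\rangle,\quad \pi_1(F_+)=\langle x^a,yx^{\pm b}\rangle,\quad u_\pm=x^a .
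\end{equation}
So $|\det i_\pm|=a$, and $i_+^{-1}i_-$ is a transvection along $u$ with coefficient $\pm b/a$. Multiplying two transvections gives
\begin{equation}\label{fy}
f_M(t)=aa'(t^2+1)\mp(2aa'-bb')t\qquad\text{for } M=Y_\pm(b/a,b'/a').
\end{equation}

A block of order $1$ is a product. If $a\ge2$, adding a $2$-handle along $\partial T_0\times[-1,1]$ gives a cable space $\widehat\B$ with fibres $u_\pm$, so the curves are determined by the block. When $H$ is a block, its \emph{index} is the distance $c=\Delta(u_+,u_-)$ measured in $F$.

A \emph{$k$-gon} is a properly embedded disc in $H$ whose boundary crosses $A$ in $k$ arcs and meets $F_+\cup F_-$ in $k$ essential arcs, its \emph{edges}.

\begin{lemma}\label{gons}
Let $H$ be a handlebody in which $F_\pm$ are incompressible.
\begin{enumerate}
\item If $H$ contains a bigon, then $H$ is a block whose curves miss the edges of the bigon.
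\item If $H$ contains a $4$-gon, then $H$ is a union of two blocks along a face on which their curves meet once.
\item Suppose in $(2)$ that the edges in $F_+$ are not parallel. Then those in $F_-$ cobound a band $R$, and the block containing $F_+$ has order $2$. Its curve is obtained by joining the edges in $F_+$ along the two arcs of $\partial F_+$ lying across $A$ from the ends of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E$ is the bigon, then $N(E\cup A)$ is the product of a pair of pants and an interval. Its complement is $H$ cut along $E$, which is a solid torus. The two annuli of intersection are not meridional, because $F_\pm$ are incompressible. This is the second description of a block.

(2), (3) Let $E$ be the $4$-gon, and number its corners $1,2,3,4$ along $A$. Two non-parallel edges in the same face join $1$ to $3$ and $2$ to $4$. As $\partial E$ is connected, this cannot happen in both faces. So we may assume that the edges in $F_-$ cobound a band $R$. Extend the ends of $R$ across $A$, and push $E\cup R$ into $H$ keeping its boundary in $F_+$.

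If the edges in $F_+$ are not parallel, we get a M\"obius band whose boundary is the non-separating curve described in (3); let $U$ be its regular neighbourhood. If they are parallel, we get an incompressible annulus bounded by two parallel non-separating curves; let $U$ be the solid torus that it cuts off. In either case, a neighbourhood of $F_+\cup U$ is a block whose curve is the core of the frontier of $U$. The complementary handlebody contains a bigon, swept out by the core of $R$ during the push, and one edge of this bigon crosses the frontier of $U$ once. Now apply (1).
\end{proof}

\begin{lemma}\label{wh}
Let $M$ be hyperbolic. If $H$ is a block of index at most $1$, then $(M,\beta)\cong(Wh(\delta),0)$ for some $\delta$. In particular this holds if $H$ contains a bigon whose edges are disjoint in $F$.
\end{lemma}

\begin{proof}
If $c=0$, an annulus from $u_-$ to $u_+$ closes up to a non-separating torus or Klein bottle in $M$, which is impossible. So $M$ is a filling of the exterior of $u$ in a bundle with $\Delta(u,\phi u)=1$. This exterior does not change when $\phi$ is composed with twists along $u$, so we may take $\phi$ to be a rotation through $\pm\pi/2$. The two choices are mirror images. By \S\ref{ss:wh} the exterior is $Wh$. The last assertion follows from Lemma \ref{gons}(1).
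\end{proof}

\begin{lemma}\label{hyp}
Let $M$ be obtained by gluing one or more blocks of order at least $2$ in a cycle. If the two curves on each face are non-isotopic, then $M$ is hyperbolic.
\end{lemma}

\begin{proof}
The faces are incompressible, so $M$ is Haken. They are non-separating and are not fibres, so $M$ is not Seifert fibred. By Thurston's theorem it remains to show that every incompressible torus $T$ is peripheral.

Make $T$ meet the faces minimally. It is cut into incompressible annuli, none parallel into a face. Since $i_\pm$ are injective, the circles of intersection are either all boundary-parallel or all non-separating in the faces. In the first case each annulus is parallel into the boundary of its block, because $[x^a,y]$ is not a proper power. Then $T$ is peripheral.

In the second case each annulus either joins the two faces of its block $\B$, or cuts off a solid torus around which it winds at least twice. So it is essential in $\widehat\B$, and is therefore vertical. The two curves on a face which meets $T$ are then isotopic, contrary to hypothesis.
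\end{proof}

\section{Beginning of the proof when $\Delta(\alpha,\beta)=3$}\label{sec:begin}

In \S\S\ref{sec:begin}--\ref{sec:plus} we assume that $M$ is hyperbolic, $\Delta(\alpha,\beta)=3$, and $W$ is small Seifert.

\begin{prop}\label{short}
$H$ contains a bigon or a $4$-gon. In particular $H$ is a handlebody.
\end{prop}

\begin{proof}
Suppose not. The Loop Theorem, in the form in which the boundary of the embedded disc is assembled from non-overlapping subarcs of the given loop (see \cite[Chapter 4]{He}), does not increase the number of crossings with $A$. So every essential loop in $\partial H$ which is null-homotopic in $H$ crosses $A$ at least six times.

\begin{claim}
Let $S$ be a disc or an annulus, and let $g:S\to W$ send $\partial S$ into the interior of $H$. Then $g$ can be turned into a map to $M$ by successive changes on discs in the interior of $S$.
\end{claim}

Among the maps obtainable by such changes, choose one for which the preimage of the filling torus consists of the least number $n$ of discs, each sent homeomorphically to a meridian disc meeting $\partial F$ three times. Suppose that $n>0$, and make $g$ transverse to $F$. The $n$ discs and the arcs of $g^{-1}(F)$ form a trivalent graph $\Gamma$. As $F$ is $\pi_1$-injective, we may assume that no circle of $g^{-1}(F)$ bounds a disc free of vertices.

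The boundary of a vertex crosses $F$ three times with the same sign, and the two ends of an edge have opposite signs. If an edge were homotopic in $F$ into $\partial F$, rel endpoints, the boundary of a disc containing just this edge and its two vertices would be null-homotopic in $M$. We could then reduce $n$. So every edge is essential in $F$.

A face of $\Gamma$ which is a disc with $k$ corners thus has as boundary a cyclically reduced word of length $k$ in $\pi_1(F_+)*_{\pi_1(A)}\pi_1(F_-)$. This loop is essential in $\partial H$ and null-homotopic in $H$. Hence $k\ge6$.

Cap off $S$ to a sphere with one or two discs. Choose a component $\Gamma_0$ of $\Gamma$ which is innermost, in the sense that every complementary disc of $\Gamma_0$ containing no cap contains no vertex. If these complementary discs, with or without caps, have $k_1,k_2,\dots$ corners, Euler's formula gives
\[\sum_i(6-k_i)=12 .\]
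Each $k_i$ is even and positive, since the sides lie alternately in $F_+$ and $F_-$. So the discs containing caps contribute at most $4$ each, and the others contribute at most $0$. The sum is at most $8$. This contradiction proves the claim.

The claim for discs shows that $\pi_1(F)\to\pi_1(W)$ is injective. So $\pi_1(W)$ is infinite, and the regular fibre is a central element $h$ of infinite order. Choose $w\in\pi_1(F)$ which is loxodromic in $\pi_1(M)$. The relation $hwh^{-1}=w$ gives a singular annulus with both ends on a copy of $w$ pushed into $H$. By the claim, $h$ is the image of an element of $\pi_1(M)$ commuting with $w$. The centraliser of $w$ is cyclic, so a non-trivial power of $w$ is central in $\pi_1(W)$. This is impossible, since the free group $\pi_1(F)$ injects.
\end{proof}

\begin{prop}\label{forms}
One of the following holds.
\begin{enumerate}
\item $F$ is a fibre of $M$.
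\item $H$ is a block of order $a\ge2$ and index $c\ge1$.
\item $M=Y_\pm(b_1/a_1,b_2/a_2)$ with $a_1,a_2\ge2$, and $F$ is a fibre of the original bundle disjoint from $u$ and $v$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{short}, Lemma \ref{gons} and the first line of the proof of Lemma \ref{wh}, either (1) or (2) holds, or $H$ is the union of two blocks of order at least $2$ along a face $F'$ on which their curves meet once.

In the last case apply the same results to $F'$. Cutting $M(\beta)$ along the capped-off surface $F'$ gives a union of two cable spaces. This is toroidal, so the complement of $F'$ is not a single block. It is therefore also a union of two blocks of order at least $2$ whose curves meet once. By uniqueness of the JSJ decomposition, the curves of the original blocks meet once on $F$ as well.

So $M$ is obtained from a bundle with monodromy $\phi$ by surgery on curves $u,v$ with $\Delta(u,v)=\Delta(u,\phi v)=1$. Changing the surgery coefficients by integers composes $\phi$ with twists along $u$ on one side and along $v$ on the other. With the first we arrange that $\phi v=\pm v$, and with the second that $\phi=\pm I$.
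\end{proof}

\section{The case that $W$ is a lens space or a prism manifold, or $\tau$ reverses the fibres}\label{sec:minus}

\begin{prop}\label{minus}
If $W$ is a lens space or a prism manifold, or if $\tau$ reverses the orientation of its Seifert fibres, then $(M,\beta)\cong(Wh(\delta),0)$ for some $\delta$.
\end{prop}

We assume this hypothesis throughout the section. We say that $W$ is of \emph{reversing type} if it is not a lens space and Lemma \ref{inv}(1) applies to $\tau$. Then $W$ has base $S^2(3,3,m)$ and $\widetilde W$ has base $S^2(m,m,m)$. In the other cases $\widetilde W$ is a lens space or a prism manifold. So $\pi_1(\widetilde W)$ is always generated by two elements.

\begin{lemma}\label{model}
$(1)$ If $W$ is a lens space or a prism manifold, then $|f_M(\omega)|=1$.

\noindent$(2)$ If $W$ is of reversing type, then $W$ is equivariantly homeomorphic to $Wh(\delta,-3)$ for some $\delta\in\mathbb Q$. If $f_M(1)f_M(\omega)\ne0$, then $f_M=\pm f_{Wh(\delta)}$.
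\end{lemma}

\begin{proof}
(1) A dihedral group has no quotient of order $3$, so the centre of $\pi_1(W)$ maps onto the deck group of $\widetilde W$. Hence $t$ acts trivially on $H_1(\widetilde W)$, and $H_1(\widetilde W)\otimes_{\mathcal R}\Z[\omega]=H_1(\widetilde W;\Z/3)$. This group has order $1$ or $3$. By \eqref{orders} its order is a square.

(2) Remove an invariant neighbourhood of the fibre of multiplicity $m$. What remains consists of two fibred solid tori of type $(3,\pm1)$, exchanged by $\tau$, and glued along an annulus on which $\tau$ reverses every fibre. This determines the piece and its involution up to homeomorphism.

Now consider the involution of $Wh(-3)$ obtained in the same way from the fibre of \S\ref{ss:wh}. It acts as $-1$ on the boundary torus, so it reverses the fibres of an invariant fibration over $D^2(3,3)$. It exchanges the exceptional fibres, since its quotient is a punctured $L(3,1)$ and not a ball. So it has the description just given, and $W\cong Wh(\delta,-3)$ equivariantly. As $W$ is not a lens space, $\delta\ne\infty$.

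The covers $\widetilde W$ correspond, so $f_M$ and $f_{Wh(\delta)}$ generate the same Fitting ideal of $\mathcal R$. If $f_M$ is not a zero divisor they differ by a unit, and the units of $\mathcal R$ are $\pm t^i$. Two coefficient triples of the form $(f_0,f_1,f_0)$ which differ by a cyclic shift are equal.
\end{proof}

\subsection{The fibred case}

\begin{lemma}\label{fibred}
Proposition \ref{minus} holds if $F$ is a fibre.
\end{lemma}

\begin{proof}
Let $\phi$ be the monodromy. Then $f_M=t^2-(\tr\phi)t+1$ with $|\tr\phi|>2$, so $f_M(1)\ne0$ and $|f_M(\omega)|\ge2$. By Lemma \ref{model} and \eqref{fwh}, $W$ is of reversing type and $\delta$ is an integer. Thus $Wh(\delta)$ is a bundle whose monodromy $\phi'$ moves some curve a distance $1$.

Both branch sets are closed $3$-braids in their solid tori, say of $\sigma$ and $\sigma'$. Hence, up to mirror image, $\widetilde L$ is the closure both of $\sigma^3(\sigma_1\sigma_2)^{3j}$ and of $\sigma'^3(\sigma_1\sigma_2)^{3j'}$ for some $j,j'$. The two braid orientations agree up to an overall reversal. This is clear if $L$ is connected. Otherwise $L$ has two components, each generating $H_1(\Lambda)$, and the braid orientation is characterised up to reversal by $[L]=0$.

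By the classification theorem of \cite{BiMe}, two $3$-braids with the same oriented closure are conjugate, after reading one of them backwards if necessary, unless that closure is the unknot or a $(2,k)$ torus link. These exceptions do not arise, since $\pi_1(\widetilde W)$ is not cyclic. Passing to matrices, $\phi^3$ is conjugate to $\phi'^{\pm3}$ in $PGL_2(\Z)$. A hyperbolic element has at most one cube root, so $\phi$ is conjugate there to $\phi'^{\pm1}$. Hence $\phi$ moves some curve a distance $1$, and Lemma \ref{wh} applies.
\end{proof}

\subsection{A quotient of $\pi_1(W)$}
In case (2) of Proposition \ref{forms}, let $\B=H$, and let $a$ and $c$ be its order and index. In case (3), let $\B$ be either of the two blocks, and let $(a,c)$ be $(a_1,|b_2|)$ or $(a_2,|b_1|)$ accordingly.

\begin{lemma}\label{cone}
$c=1$.
\end{lemma}

\begin{proof}
We compute the quotient $Q$ of $\pi_1(W)$ by the curve of $\B$. Killing $u_+$ and $u_-$ in the fundamental group of the complement of $\B$ kills $\beta$ and leaves the group of a lens space of order $c$. In case (3), this lens space is obtained from $S^1\times S^2$ by surgery on $S^1\times\{*\}$. Both faces cap off to Heegaard tori, so each maps onto $\Z/c$.

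In the notation \eqref{pi}, the elements $y$ and $yx^{\pm b}$ of the two faces therefore become generators $y$ and $y^d$ of $\Z/c$. The stable letter can be taken to be a peripheral element $s$ dual to $\beta$, and then $\alpha$ becomes $s^3$. The other relations are $x^a=1$ and $yx^{\pm b}=s^{-1}y^ds$. Since $b$ is prime to $a$ we can eliminate $x$:
\[Q=\langle s,y\mid s^3=y^c=(y^{-1}s^{-1}y^ds)^a=1\rangle,\qquad\gcd(c,d)=1 .\]
The cover $\widetilde W$ is given by $s\mapsto1$, $y\mapsto0$. Suppose that $c\ge2$.

\smallskip\noindent\emph{Case 1: $c$ and $a$ are even.} Then $Q$ maps onto the wreath product $\Z/2\wr\Z/3$, and $\pi_1(\widetilde W)$ maps onto $(\Z/2)^3$. This is impossible for a group with two generators.

\smallskip\noindent\emph{Case 2: $c$ is even and $a$ is odd.} Take a Euclidean or hyperbolic equilateral triangle with angles $\pi/a$. Send $s$ to its rotation of order $3$, and $y$ to the reflection in one side. The image is infinite and has trivial centre. So $W$ is of reversing type, and the representation factors through the $(3,3,m)$ triangle group. That group is generated by elements of order $3$, so its image contains no reflection. This is a contradiction.

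\smallskip\noindent\emph{Case 3: $c$ is odd.} We construct a representation by the method of \cite{BMS}. Let $\lambda$ be a primitive $c$-th root of unity, and put
\[\mathsf S=\begin{pmatrix}p&1\\ z-1&1-p\end{pmatrix},\qquad
\mathsf Y=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad z=p(1-p).\]
With $\kappa_\pm=\lambda^{d\pm1}+\lambda^{-(d\pm1)}$ we have
\[\tr(\mathsf Y^{-1}\mathsf S^{-1}\mathsf Y^d\mathsf S)=z\kappa_-+(1-z)\kappa_+ .\]
The difference $\kappa_+-\kappa_-=(\lambda-\lambda^{-1})(\lambda^d-\lambda^{-d})$ is a non-zero algebraic integer dividing $c^2$. So we can choose $p$ to make the trace equal to $2\cos(\pi/a)$. Then $s\mapsto\mathsf S$, $y\mapsto\mathsf Y$ defines $\rho:\pi_1(W)\to Q\to PSL_2(\mathbb C)$.

We have $z\ne1$, because $\lambda^{d-1}$ has odd order and $e^{i\pi/a}$ has even order. So the image of $\rho$ is irreducible and has trivial centre. It is generated by elements of odd order, so it is not dihedral. Therefore $W$ is of reversing type, and $\rho$ factors through $\langle g_1,g_2\mid g_1^3=g_2^3=(g_1g_2)^m=1\rangle$.

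Up to conjugacy, $\tau$ acts on this group by $g_1\mapsto g_2^{-1}$, $g_2\mapsto g_1^{-1}$. Lift $\rho(g_1)$ and $\rho(g_2)$ to matrices of trace $1$. The substitution preserves the traces of $g_1$, $g_2$ and $g_1g_2$, so $\rho\circ\tau_*$ is conjugate to $\rho$.

On the other hand, $\tau_*$ fixes $\pi_1(\partial M)$, preserves $\pi_1(F)$, and acts as $-1$ on $H_1(F)$. As $\rho(\pi_1(F))$ is cyclic, $\rho\circ\tau_*$ sends $s$ to $\mathsf S$ and $y$ to $\mathsf Y^{-1}$. Both matrices have non-zero trace, so the pairs $(\mathsf S,\mathsf Y)$ and $(\mathsf S,\mathsf Y^{-1})$ are conjugate in $SL_2(\mathbb C)$. Hence $\tr\mathsf{SY}=\tr\mathsf{SY}^{-1}$, which gives $p=1/2$ and $z=1/4$. But then
\[\kappa_+-\kappa_-=4\big(\kappa_+-2\cos(\pi/a)\big),\]
so $4$ divides the odd number $c^2$. This contradiction finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{minus}}
By Lemmas \ref{fibred}, \ref{cone} and \ref{wh}, it remains to exclude $M=Y_\pm(1/a_1,1/a_2)$, where now $a_1,a_2\in\Z$ and $|a_i|\ge2$.

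The exterior of $u\cup v$ in $T_0\times S^1$ is that of the Borromean rings, and the fibre framings are meridians of the rings. So $Y_+(1/a_1,1/a_2)$ is the exterior of the two-bridge knot $K_{[2a_1,2a_2]}$, and $\beta$ is its longitude. By \cite[Theorem 1.1(2)]{BrWu}, the longitude is the only non-trivial exceptional slope when $|a_1|,|a_2|\ge2$. This excludes the sign $+$.

For the sign $-$, put $N=a_1a_2$, so that $|N|\ge4$. By \eqref{fy}, $f_M=N(t^2+1)+(2N-1)t$. Thus $f_M(1)=4N-1$ and $|f_M(\omega)|=|N-1|\ge3$. Lemma \ref{model}, equation \eqref{fwh} and Lemma \ref{mp}(2) give
\begin{equation}\label{WN}
W\cong S\Big(\frac13,\frac13,\frac{2N-1}{1-N}\Big).
\end{equation}
We compute the quotient of $W$ by a second involution in two ways.

Regard $T_0$ as $\mathbb R^2/\Z^2$ minus a round disc about the origin, and the bundle as $T_0\times\mathbb R$ modulo $(x,y,t)\sim(-x,-y,t+1)$. Take $u=\{y=\frac12,\,t=0\}$ and $v=\{x=\frac12,\,t=\frac12\}$. The involution $\iota(x,y,t)=(x,-y,-t)$ fixes $u$ and $v$ pointwise and acts as $-1$ on the boundary. It extends over the two surgeries and over every filling.

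The quotient of the filling torus is a ball, so the quotient of the filled bundle does not depend on the slope. For the slope $\beta$ it is $T^2\times[0,\frac12]$ with its ends folded by reflections. This is $S^3$, with $u\cup v$ a Hopf link and the fibre framings equal to the zero framings. The two surgery slopes project to the integral slopes $2a_1$ and $2a_2$, up to a common sign. Hence
\[W/\iota\cong L(4N-1,2a_1).\]

Now apply Lemma \ref{inv} to $\iota$. The base $S^2(3,3,|N-1|)$ has no cone point of order $|4N-1|$ or $2$. So $\iota$ preserves the fibre orientation and exchanges two exceptional fibres with equal invariants. These are the first two in \eqref{WN}; when $N=4$ the third invariant is $2/3$ modulo $1$. The quotient is a lens space, so its only exceptional fibres are the image of this pair and the image of the third fibre. Its Euler number is half that of $W$, so their invariants are $\frac13$ and $\frac{2N-1}{2-2N}$. Hence
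\[W/\iota\cong L(4N-1,2N-1)\cong L(4N-1,2).\]
The inverse of $2a_1$ modulo $4N-1$ is $2a_2$. By the classification of lens spaces, $a_1$ or $a_2$ is congruent to $\pm1$ modulo $4N-1$. This is false, since $2\le|a_i|\le|N|/2$. \qed

\section{The case that $\tau$ preserves the orientation of the fibres}\label{sec:plus}

Here we assume that $W$ is neither a lens space nor a prism manifold, and that Lemma \ref{inv}(2) applies to $\tau$.

\begin{prop}\label{plus}
Either $(M,\beta)\cong(Wh(\delta),0)$ for some $\delta$, or $(M;\alpha,\beta)$ is one of two triples, determined by the configurations $\mathrm{(I)}$ and $\mathrm{(II)}$ below.
\end{prop}

The set-up is that of \cite[\S6]{BGZ2}. The orbifold $W/\tau$ fibres over a sphere with three cone points. One of them has order $2$ and corresponds to a component $L_0$ of $L$ which is a regular fibre of $\Lambda$. The other two have order at least $3$, because $W$ is not a prism manifold; call their fibres $C_1,C_2$. Thus $L\subset L_0\cup C_1\cup C_2$, and
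\begin{equation}\label{mult}
\text{\emph{each $C_i$ lies in $L$ or has multiplicity $r_i\ge3$ in $\Lambda$.}}
\end{equation}
There is a vertical torus $T\supset L_0$ which splits $\Lambda$ into solid tori $X_1,X_2$ with cores $C_1,C_2$. By \eqref{mult}, the annulus $T\setminus L_0$ is essential in $\Lambda\setminus L$.

Isotope $\bar K$ in $\Lambda\setminus L$ to minimise $n=|T\cap\bar K|$. This number is even, and it is positive because $V\setminus L$ is hyperbolic. The parts of $T$ and $D$ in the exterior of $L\cup\bar K$ are essential surfaces. We arrange that their boundaries meet minimally, and that their arcs and circles of intersection are essential in both.

Then $T\cap D$ consists of $3n/2$ \emph{chords} of $D$ and possibly some circles. The chords are the edges of a trivalent graph $\Gamma\subset T$, as in \S\ref{ss:graphs}. Call the three points of $L\cap D$ \emph{marked}. Those on $L_0$ lie on $T\cap D$, and the others do not. The chords divide $D$ into closed \emph{regions}.

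\begin{lemma}\label{regions}
\begin{enumerate}
\item A region bounded by just one chord contains a marked point.
\item So does a region bounded by two chords whose two arcs on $\partial D$ run along the same arc of $\bar K\setminus T$.
\item No circle of $T\cap D$ lies in a disc face of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the chord would otherwise be inessential. For (2), compare \cite[Lemma 6.2]{BGZ2}. A region with no marked point would close up to a M\"obius band, properly embedded in some $X_i$ and disjoint from $L$. Its boundary winds twice around $X_i$ and misses $L_0$, so it is a fibre and $r_i=2$. By \eqref{mult}, $C_i\subset L$. But $X_i\setminus C_i$ contains no properly embedded M\"obius band.

For (3), take an innermost such circle. If the disc it bounds misses $L_0$, the circle is inessential in $T\setminus L_0$. Otherwise an outermost arc of $L_0$ in that disc cuts off an inessential arc of intersection.
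\end{proof}

By (1), the tree dual to the chords has at most three leaves. So it is a tripod or a path. Consider a nest of chords $\{1-t,t\}$, $t=1,2,\dots$, starting from an outermost one. Part (2) applies to the region between the $t$-th chord and the next whenever $n/2$ divides $t$.

\begin{lemma}
If the dual tree is a tripod, then $(M,\beta)\cong(Wh(\delta),0)$.
\end{lemma}

\begin{proof}
Each of the three outermost regions contains one marked point, and there are no others. If $n\ge4$, Lemma \ref{regions}(2) shows that each nest has at most $n/2$ chords, and hence exactly $n/2$. This is also true if $n=2$.

By \eqref{shift}, $\Gamma$ has a disc face with two corners. Its sides are distinct chords, each containing at most one marked point. If the face misses $L_0$, it lifts to a bigon in $H$. Otherwise $L_0$ crosses it in one arc, and the preimage of either half is a bigon. In both cases the edges of the bigon are disjoint essential arcs in $F$. Apply Lemma \ref{wh}.
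\end{proof}

\begin{proof}[Proof of Proposition \ref{plus}]
We may assume that the dual tree is a path. If $n\ge4$, the two end regions and the regions given by $t=n/2$ and $t=n$ are pairwise disjoint. Each contains a marked point, which is impossible. So $n=2$.

Write the chords as $e_1=\{3,4\}$, $e_2=\{2,5\}$, $e_3=\{1,6\}$. Let $R_0,R_1,R_2,R_3$ be the regions in order, with $R_0$ cut off by $e_1$. We may suppose that $R_0,R_2\subset X_1$ and $R_1,R_3\subset X_2$. By \S\ref{ss:graphs}, a neighbourhood of $\Gamma$ has a single boundary curve, which runs along the chords in the order
\begin{equation}\label{hex}
3^+4^+,\quad 6^-1^-,\quad 5^+2^+,\quad 4^-3^-,\quad 1^+6^+,\quad 2^-5^- .
\end{equation}
So $\Gamma$ has one face, a hexagon with sides $e_1^+,e_3^-,e_2^+,e_1^-,e_3^+,e_2^-$. By Lemma \ref{regions}(3), $T\cap D$ contains no circles.

Orient each chord from its odd end to its even end. Suitably oriented, the chain $2R_0-R_2$ is a relative cycle in $(X_1,T)$ with boundary $e_2+e_3-2e_1$. This class is primitive, so it is the meridian of $X_1$. Likewise $e_1+e_2-2e_3$ is the meridian of $X_2$. If $\epsilon_i$ is the algebraic intersection number of $L_0$ with $e_i$, then
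\[r_1=|\epsilon_2+\epsilon_3-2\epsilon_1|,\qquad r_2=|\epsilon_1+\epsilon_2-2\epsilon_3| .\]
Also $C_1$ meets $2R_0-R_2$ algebraically once, so it meets the interior of $R_2$. Similarly $C_2$ meets the interior of $R_1$. Each of $R_0$ and $R_3$ contains a marked point, so at most one $C_i$ lies in $L$.

Suppose that one does, say $C_1$. The marked points lie in $R_0$, in $R_3$, and in the interior of $R_2$. The second is on $e_3$, because $C_2\not\subset L$. The first is on $e_1$, by Lemma \ref{regions}(2) applied to $R_1$. So $(\epsilon_i)=(1,0,\pm1)$ up to an overall sign. Since $r_2\ge3$, we obtain:
\begin{itemize}
\item[(I)] $L=L_0\cup C_1$; the curve $L_0$ meets $\Gamma$ twice, with $(\epsilon_i)=(1,0,-1)$; and $C_1$ meets $D$ once, in $R_2$. Here $(r_1,r_2)=(3,3)$.
\end{itemize}

Suppose instead that $L=L_0$. If $L_0$ crossed each chord once, its class in $H_1(T)$ would be even, which is impossible for an essential simple curve. So by symmetry it crosses $e_1$ twice and $e_3$ once, and we may take $(\epsilon_i)=(\epsilon_1,0,-1)$ with $\epsilon_1\in\{0,\pm2\}$. Since $r_2\ge3$, we obtain:
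\begin{itemize}
\item[(II)] $L=L_0$ meets $\Gamma$ three times, with $(\epsilon_i)=(2,0,-1)$. Here $(r_1,r_2)=(5,4)$.
\end{itemize}

The hexagon is a properly embedded disc in the ball $H/\tau$, so it is determined by \eqref{hex}. In both configurations, the points where $L_0$ enters the hexagon are consecutive on its boundary. There is then only one way to join them by disjoint arcs to the points where it leaves. In (I), $C_1$ meets one half of the ball in a single arc, and this arc is unknotted because the core of a solid torus has no local knots. So each configuration determines $(\Lambda,L,\bar K)$. As $H_1(\Lambda;\Z/2)=0$, the double branched cover is unique, and $(M;\alpha,\beta)$ is determined.
\end{proof}

\section{Two examples realising $\Delta(\alpha,\beta)=3$}\label{sec:examples}

\begin{prop}\label{examples}
Configurations $\mathrm{(I)}$ and $\mathrm{(II)}$ both occur. They give the hyperbolic manifolds $Y_-(1/2,2)$ and $Y_-(1/2,3)$, with $\beta=\beta_0$, and $W$ has base orbifold $S^2(3,3,3)$ and $S^2(2,5,5)$ respectively.
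\end{prop}

The slopes $\alpha_2$ and $\alpha_3$ of Theorem \ref{main} are by definition the slopes $\alpha$ in these two examples.

\begin{proof}
Start with a Heegaard solid torus $V$ of $\Lambda=L(3,1)$, a meridian disc $D$ of $V$, two meridian discs of the other solid torus, and the chords $e_1,e_2,e_3$. The curve \eqref{hex} bounds a disc in $V$ cut along $D$. We obtain a closed surface $T$ of Euler characteristic zero, which is a separating torus since $H_2(\Lambda;\Z/2)=0$.

Removing a neighbourhood of $R_0\cup(\bar K\cap X_1)$ does not change $X_1$, and then cutting along $R_2$ leaves a ball. So $X_1$ is a solid torus, with a core meeting $D$ once, in $R_2$. Likewise $X_2$ is a solid torus. Draw $L$ as prescribed, fibre $\Lambda$ by curves parallel to $L_0$, and let $W$ be the double cover branched over $L$. Let $M$ and $F$ be the preimages of $V$ and $D$. The arcs of $L$ in $V$ cut along $D$ form a trivial tangle, so $H$ is a handlebody.

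In (I), $\widetilde L$ is the $(4,4)$ torus link. So $\widetilde W$ is the circle bundle over the torus with Euler number $\pm2$, and $W$ has base $S^2(3,3,3)$ and Euler number $\pm2/3$. Hence $|H_1(W)|=18$, $|f_M(1)|=6$ and $f_M(\omega)=0$.

In (II), $\widetilde L$ is the $(4,5)$ torus knot. So $\widetilde W$ and $W$ have base $S^2(2,5,5)$, and $|H_1(\widetilde W)|=5$. By \eqref{orders}, $|f_M(1)|=5$ and $|f_M(\omega)|=1$. These values force
\begin{equation}\label{fex}
f_M=2t^2+2t+2\ \text{ in (I)},\qquad f_M=2t^2+t+2\ \text{ in (II)}.
\end{equation}
In particular $i_\pm$ are injective, so $F_\pm$ are incompressible.

In both configurations, one arc of $L_0$ cuts the side $e_2^-$ off the hexagon, and another cuts off $e_2^+$. The preimages of the two pieces are $4$-gons as in Lemma \ref{gons}(3), the second with the roles of $F_\pm$ exchanged. Since $|\det i_\pm|=2$, that lemma shows that $H$ is a single block of order $2$. It also locates the curves of the block, as follows.

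Let $x$ and $x'$ be the marked points on $e_1$ nearest to $3$ and to $4$, so that $x=x'$ in (I). Let $z$ be the marked point on $e_3$. The band between the two lifts of $e_2$ covers the side of $e_2$ containing only one marked point. So $u_\pm$ are the preimages of the following arcs, whose middle parts run just inside $\partial D$:
\[
\begin{array}{c|c|c}
 & u_+ & u_-\\ \hline
\text{(I)} & x,3,2,1,6,z & x,4,5,6,1,z\\
\text{(II)} & x,3,4,5,6,z & x',4,3,2,1,z
\end{array}
\]
In (I), the arcs share both endpoints and pass on opposite sides of the third marked point, so the index is $c=2$. In (II), give the direct arcs $zx$, $zx'$, $xx'$ the slopes $0,1,\infty$. Then $u_+$ and $u_-$ have slopes $2$ and $-1$, so $c=3$. By Lemma \ref{hyp}, $M$ is hyperbolic.

Two curves at distance $c\in\{2,3\}$ differ by the $(\pm c)$-th power of a twist along a curve $v$ meeting each of them once. So, up to mirror image, $M=Y_\pm(b/2,c)$ for some $b$. When $c=2$ there are two choices of $v$, giving opposite signs $\pm$, and we take the sign $-$. Comparing \eqref{fy} with \eqref{fex} now gives $M=Y_-(1/2,c)$ in both cases.
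\end{proof}

The order and index of $H$ can be read from the JSJ decomposition of $M(\beta)$. So neither example has $(M,\beta)\cong(Wh(\delta),0)$. Part (2) of Theorem \ref{main} now follows from Propositions \ref{minus}, \ref{plus} and \ref{examples} and Lemma \ref{mp}.

\section{The case $\Delta(\alpha,\beta)=2$}\label{sec:two}

When $\Delta(\alpha,\beta)=2$, the curve $\partial F$ bounds a M\"obius band with core $K$ in the filling torus. Its union with $F$ is a closed surface $\Pi\subset W$ with three cross-caps. Up to isotopy, $K$ is the only simple closed curve in $\Pi$ with orientable complement. So the pair $(W,\Pi)$ determines $(M;\alpha,\beta)$.

In this section incompressible means geometrically incompressible. We use the following results.

\smallskip\noindent
(A) \cite{BrWo,Ru}. In a solid torus with meridian $s_0$, an incompressible one-sided surface with connected boundary is determined up to isotopy by its boundary slope $s$. If it has $g$ cross-caps, there are slopes $s_0,s_1,\dots,s_g=s$ with $\Delta(s_{i-1},s_i)=2$. We have $g=1$ exactly when $\Delta(s,s_0)=2$, and $g=2$ exactly when $s$ is a $(4k,2k\pm1)$-curve with $k\ge1$. A lens space contains at most one incompressible one-sided surface up to isotopy, obtained by capping off such a surface in one Heegaard solid torus with a meridian disc of the other.

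\smallskip\noindent
(B) \cite[Theorem 2.5]{Fr}. A closed incompressible one-sided surface in a Seifert manifold over $S^2$ with three exceptional fibres is isotopic to a pseudo-vertical or a pseudo-horizontal surface. A \emph{pseudo-vertical} surface is a vertical annulus joining the neighbourhoods of two exceptional fibres, capped off by surfaces as in (A). A \emph{pseudo-horizontal} surface is horizontal outside the neighbourhoods of the exceptional fibres, and meets each neighbourhood in meridian discs or in one surface as in (A).

\begin{lemma}\label{models}
$(1)$ $P^*(a_1,a_2,a_3)(\alpha_0)\cong S(2/a_1,2/a_2,2/a_3)$. The manifold $P^*(a_1,a_2,a_3)$ is hyperbolic if and only if the pretzel knot is.

\noindent$(2)$ Fix $k\ge1$. As $\eta$ varies, the manifolds $Y_-(1/k,\eta)(\alpha_0)$ are the Dehn fillings of a Seifert manifold over $D^2(2,4k)$. The fibre slope is $\eta=0$, and $\Pi$ is a pseudo-vertical surface in this manifold.

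\noindent$(3)$ For $k\ge2$, $Y_-(1/k,\eta)$ is hyperbolic if and only if $\eta\ne0,\infty$.
\end{lemma}

\begin{proof}
(1) The pretzel knot is invariant under the half-turn about a circle crossing its three bands, and this rotation is hyperelliptic on the Seifert surface. The $i$-th column, with its arc of the axis, has as quotient the rational tangle $2/a_i$. So the images $\bar K$ of the knot and $L$ of the axis form the link $K(2/a_1,2/a_2,2/a_3)$.

The exterior $V$ of $\bar K$ has two double covers branched over $L$. One is the knot exterior. The other is $P^*(a_1,a_2,a_3)$, and in it the meridian of $\bar K$ is doubly covered by $\alpha_0$. So the $\alpha_0$-filling is the double cover of $S^3$ branched over $L\cup\bar K$. The two covers of $V$ cover the same orbifold, so one is hyperbolic if and only if the other is.

(2) The bundle with monodromy $-I$, filled along $\alpha_0$, is the double cover of $S^3$ branched over an unknot $\bar K$ and three of its meridians $O_1,O_2,O_3$. Regard the meridians as a trivial closed braid. The surgeries on $u$ and $v$ insert rational tangles, which we denote by $\sigma_1^{1/k}$ and $\sigma_2^\eta$.

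Draw $\bar K$ as a thin ring around the three strands. The link is then the closure of a sum of three tangles. The first is the clasp of $\bar K$ with $O_3$, which is $\pm1/2$. The second is $\sigma_2^\eta$, which in this position is $\pm1/\eta$. Let $\mathcal T$ be the third. Twisting the ends of $\mathcal T$ undoes the two crossings of $O_2$ with $\bar K$, and leaves the sum of a tangle $\pm1/2$ and the integral tangle $\pm k$. So $\mathcal T$ is rational. Its denominator closure is $K(\frac12,-\frac12,\pm k)$, which has determinant $4k$. This gives the Seifert structure and the fibre slope.

The spanning disc of $\bar K$ meets the clasp in a once-punctured half-disc, and meets $\mathcal T$ in a twice-punctured half-disc. These lift to a M\"obius band and a punctured Klein bottle, each bounded by a fibre. So $\Pi$ is pseudo-vertical.

(3) If $\eta\notin\Z\cup\{\infty\}$, apply Lemma \ref{hyp} to the two blocks. If $\eta\in\Z$, there is a single block of index $|\eta|$, so the manifold is hyperbolic exactly when $\eta\ne0$. If $\eta=\infty$, then $F$ compresses to a disc.
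\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(1)$]
The listed triples have the stated properties by Lemmas \ref{models} and \ref{mp}. Conversely, let $M$ be hyperbolic and $W$ small Seifert.

First, $W\not\cong\mathbb RP^3$. Indeed $W=N(\Pi)\cup H$, so if $\partial H$ is incompressible in $H$ then $\pi_1(W)$ is infinite. Otherwise $H$ is a handlebody, and $W$ is the double cover of $S^3$ branched over the hyperbolic link $L\cup\bar K$. But only the Hopf link has double branched cover $\mathbb RP^3$ \cite{HR}. Compressing a surface with three cross-caps always produces a projective plane. Since $W$ is irreducible, every such surface in $W$ is therefore incompressible.

Suppose that $W$ is a lens space. By (A), a Heegaard torus carries slopes $s_0,s_1,s_2,s_3$ at successive distance $2$, where $s_0$ and $s_3$ are the meridians. Fibre $W$ by a slope at distance $1$ from both $s_1$ and $s_2$. Then $s_1$ and $s_2$ are sections differing by twice the fibre, and so $W\cong S(2/a_1,2/a_2,\pm2)$ with $a_1,a_2$ odd. By Lemma \ref{models}(1) and the uniqueness in (A), the triple is $(P^*(a_1,a_2,\pm1);\alpha_0,\beta_0)$.

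Now let $W$ have three exceptional fibres, and suppose that $\Pi$ is pseudo-vertical. Its two ends have one and two cross-caps. By (A), it lies in a Seifert piece over a disc with invariants $\frac12$ and $\frac{2k\pm1}{4k}$, and the piece and the surface are determined by $k$ up to mirror image. By Lemma \ref{models}(2), the triple is $(Y_-(1/k,\eta);\alpha_0,\beta_0)$. If $k\ge2$, this is case (b). If $k=1$, then $H$ is a block of index $1$, and Lemmas \ref{wh} and \ref{mp}(3) give case (c).

Finally, suppose that $\Pi$ is pseudo-horizontal. Let $\ell\ge1$ of the three solid tori contain one-sided pieces, and remove those solid tori. What remains of $\Pi$ is a connected orientable horizontal surface $\Pi_0$ with $\ell$ boundary curves. It covers a planar orbifold with $\ell$ boundary curves and $3-\ell$ cone points.

If $\Pi_0$ has genus one, then $\ell=1$ and the piece removed is a M\"obius band. Its core $K$ is an exceptional fibre, contrary to the hyperbolicity of $M$. So $\Pi_0$ is planar. A disc does not cover a disc with two cone points, and an annulus does not cover an annulus with a cone point. Hence $\ell=3$, the surface $\Pi_0$ is a section over a pair of pants, and the three pieces are M\"obius bands.

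Thus $W=S(2/a_1,2/a_2,2/a_3)$ with $a_i$ odd and $|a_i|\ge3$. The $a_i$ determine $(W,\Pi)$, and they are themselves determined by the Seifert invariants of $W$ modulo $1$. The knot $P(a_1,a_2,a_3)$ is hyperbolic (see \cite{Oe}), so the same analysis applies to the surface in $P^*(a_1,a_2,a_3)(\alpha_0)\cong W$. That surface is not pseudo-vertical, since all the multiplicities are odd. So the two pairs are homeomorphic, and we are in case (a).
\end{proof}

Together with Theorem \ref{old}, this completes the proof of Theorem \ref{main}.

\section{Proofs of Theorems \ref{exceptional} and \ref{knots}}\label{sec:last}

We first define $Z$. Take a regular neighbourhood of $F\cup\partial M$, regarded as an abstract manifold. Its boundary consists of a torus and the genus two surface $F_+\cup A\cup F_-$. Let $\beta_Z$ be the slope of $\partial F$, and let $\gamma_Z$ be a slope at distance $3$ from it. Two curves of slope $\gamma_Z$ meet $\partial F$ in points $0,\dots,5$. Draw in $F$ an essential arc $\{0,3\}$ and, disjoint from it, two parallel essential arcs $\{1,5\}$ and $\{2,4\}$. Their copies in $F_\pm$, joined by the corners from $i^+$ to $(i+2)^-$, form one non-separating curve:
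\[0^+3^+,\quad5^-1^-,\quad5^+1^+,\quad3^-0^-,\quad4^+2^+,\quad4^-2^- .\]
Let $Z$ be the result of attaching a $2$-handle along this curve.

After $\gamma_Z$-filling, the core of the handle extends to a closed surface with two vertices, three edges and one face. The edge $\{1,5\}$ has both ends on one vertex, so the surface is non-orientable by the parity rule. It is a Klein bottle.

\begin{proof}[Proof of Theorem \ref{exceptional}]
The fillings named in the theorem are not hyperbolic. For the converse, $M(\gamma)$ is irreducible, by \cite[Lemma 4.1]{BZ} if $F$ caps off to an incompressible torus and by \cite{GL2} otherwise. By geometrisation and Theorem \ref{main}, we may assume that $M(\gamma)$ is toroidal and not small Seifert. By Lemmas \ref{wh} and \ref{mp}, $H$ then contains no bigon whose edges are disjoint in $F$.

Choose an essential torus $T$ meeting the core of the filling in the least number $n$ of points, with $T\cap F$ essential in both punctured surfaces. Let $\Gamma$ be its graph. Then $n=2k$, and no disc face of $\Gamma$ has two corners. In $F$ the edges fall into three parallel families, of sizes $w_1\ge w_2\ge w_3\ge0$ and total $3k$. By \eqref{shift} the sizes are not all equal, so $w_1>k$.

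We use the following standard facts; see \cite[Lemmas 1.4, 1.7, 1.10]{Wu} and \cite[Lemmas 2.2--2.4]{GW}, whose proofs do not depend on the distance. A family of more than $k$ edges contains a Scharlemann cycle, and then $T$ separates and each edge joins endpoints of opposite parity. If $k>1$, a family has at most $k+2$ edges, with equality only for even $k$, and at most four vertices of $\Gamma$ occur as labels of Scharlemann cycles. In our situation the parity condition says that each non-zero $w_i$ is congruent to $k$ modulo $2$.

If $k=1$, the sizes are $(3,0,0)$, and $\Gamma$ has one hexagonal face, as in \eqref{hex}. Cutting $H$ along it gives a solid torus. A non-separating curve in $F$ missing the edges gives two disjoint essential curves on the boundary of this solid torus. The annulus between them closes up to a non-separating torus or Klein bottle in $M$, which is impossible.

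So $k$ is even and $w_1=k+2$. A second family of this size would give eight labels of Scharlemann cycles. The sizes are therefore $(k+2,k,k-2)$. Number the endpoints so that the families begin at $1$, $k+3$ and $2k+3$. Modulo $n$, the first family joins vertex $i$ to vertex $3-i$, and the second joins $i$ to $5-i$. Each of these two families meets every vertex, so together they contain a cycle through all the vertices.

Two edges of the first family join the vertices $1$ and $2$. These vertices have opposite signs, so their third edges leave on opposite sides of the resulting $2$-cycle. The long cycle thus crosses the $2$-cycle once, and all faces of $\Gamma$ are discs. If $k\ge4$, the edges $\{3,4k\}$ and $\{2k+3,6k\}$ bound a face with two corners, which is excluded. Hence $k=2$ and the sizes are $(4,2,0)$.

This pattern is the double of the one defining $Z$. So the defining curve bounds a disc in $H$, and the complement of that disc is a solid torus. Thus $(M;\gamma,\beta)\cong(Z(\delta);\gamma_Z,\beta_Z)$.

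It remains to give an example. The arcs defining $Z$ cut $F$ into a band and a square. The diagonal $\{\frac12,\frac72\}$ of the square in $F_+$ and the other diagonal $\{\frac52,\frac{11}2\}$ in $F_-$ join up to form a curve $\delta$, disjoint from the defining curve. In a suitable basis of $H_1(F_+,\partial F_+)$, these two curves have classes $(1,1)$ and $(1,-2)$. So for $Z(\delta)$ we have $|\det i_\pm|=3$, and by Lemma \ref{gons}(1), $H$ is a block of order $3$ and index $2$. By Lemma \ref{hyp}, $Z(\delta)$ is hyperbolic. This order and index do not occur together in Theorem \ref{main}(2), so the exceptional filling along $\gamma_Z$ is toroidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
The stated surgeries are small Seifert by Lemma \ref{mp}. Conversely, apply Theorem \ref{main} to the knot exterior $M$, for which $|f_M(1)|=1$. If the triple is one of those with $M=Wh(r/s)$, then $r=\pm1$ by \eqref{fwh}. This leaves cases (1)(c) and (2)(a), and the conclusion follows from \cite{GL1}. Cases (2)(b) and (2)(c) are excluded by \eqref{fex}.

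It remains to show that in cases (1)(a) and (1)(b) no slope $\mu$ has $M(\mu)\cong S^3$. Such a slope would be dual to $\beta$. Let $L\cup\bar K$ be the link in the proof of Lemma \ref{models}. Neither the meridian nor the longitude of $\bar K$ lifts to $M$. So $M(\mu)$ is the double branched cover of the link $L_j$ obtained from $L$ by an odd number $j$ of full twists along $\bar K$, and $\Delta(\mu,\alpha_0)=|j|$.

In case (a), $L$ is unknotted, and $L_j$ would be unknotted too. By \cite{KMS,Ma}, a non-trivial twisting takes an unknot to an unknot only if the knot and the twisting circle form a split link, a Hopf link or a $(2,\pm4)$ torus link. But $L\cup\bar K$ is hyperbolic.

In case (b), take $a\geq1$. By \eqref{fy}, $|4ka-b|=1$, so $b\ge8a-1$. If $j=\pm1$, then $L_j$ is the closure of $\sigma_1^{1/k+2j}\sigma_2^j\sigma_1^{b/a+2j}\sigma_2^j$. This is a Montesinos link with denominators $2$, $|2k+j|$ and $|b+2ja|$. All three exceed $1$, so $M(\mu)\not\cong S^3$.

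Suppose that $|j|\ge3$, and let $J\subset M(\mu)=S^3$ be the core of the surgery on $u$. The lens space $Y_-(\infty,b/a)(\mu)$ is obtained by a surgery on $J$ at distance $k\ge2$ from the meridian. By the Cyclic Surgery Theorem \cite{CGLS}, $J$ is trivial or a torus knot. By \cite{Mo}, no surgery on $J$ contains a separating incompressible torus.

However, $Y_-(0,b/a)(\mu)$ is also a surgery on $J$. Cut it along the boundary of a neighbourhood of the Klein bottle swept out by $v$ in the bundle. One side is Seifert fibred over a M\"obius band with at most one cone point, and the other is Seifert fibred over $D^2(2,|j|)$. The torus between them is incompressible. This contradiction completes the proof.
\end{proof}

\end{document}
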